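# Powers of the monodromy and lens space surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a hyperbolic fibered knot of genus at least two, with monodromy $h$. Suppose that surgery along a slope meeting the boundary of the fiber $d\ge1$ times yields a lens space. We show that $h^d$ moves some essential arc a distance at most three, and that $\lceil d/3\rceil$ consecutive iterates of this arc are disjoint. We also show that a hyperbolic knot in $S^3$ with a lens space surgery is a Berge knot if some core or torus knot of the lens space crosses the fiber few enough times.

## 1. Introduction

Let $K$ be a knot in $S^3$. Berge [Be] observed that if $K$ lies on a genus two Heegaard surface and is primitive on both sides, then surgery along the surface slope yields a lens space. The Berge conjecture says that every knot with a lens space surgery is of this kind. It is known for non-hyperbolic knots.

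Suppose that $K$ is hyperbolic of genus $g$, and that surgery on $K$ yields a lens space of order $p$. The surgery is integral by the cyclic surgery theorem [CGLS], and $K$ is fibered by work of Ni [N]. Greene [Gr] proved that $p\ge 2g$ and that Berge's list contains all doubly primitive knots. Baker [Ba] showed that the dual knot is one-bridge when $p\ge 4g-1$. Li, Moriah and Pinsky [LMP] showed that $K$ is doubly primitive if it has tunnel number one.

Thompson [T] approached the conjecture through the monodromy. She showed that it must be *simple*, which roughly means that it has translation distance at most two in the arc and curve complex. We show that a comparable bound holds for its $p$-th power. Write $\operatorname{dist}$ for distance in the arc and curve complex of the fiber.

**Theorem 1.** *Let $K$ be a hyperbolic fibered knot of genus $g\ge2$ in a closed orientable 3-manifold, with fiber $F$ and monodromy $h$. Let $N$ be obtained by surgery along a slope meeting $\partial F$ in $d\ge1$ points. Suppose that*

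1. *$N$ is reducible and $k=3$, or*
2. *$N$ is toroidal and $k=4$, or*
3. *$N$ is a lens space and $k=3$.*

*Then there is an essential arc $\alpha\subset F$ such that $\operatorname{dist}(\alpha,h^d\alpha)\le k$ and the arcs $\alpha,h\alpha,\dots,h^{\lceil d/k\rceil-1}\alpha$ can be made pairwise disjoint.*

**Corollary 2.** *If surgery on a hyperbolic knot in $S^3$ yields a lens space of order $p$, then some essential arc in the fiber has $\lceil p/3\rceil\ge 2g/3$ consecutive disjoint iterates. Hence the monodromy has translation distance exactly one, and stable translation length at most $3/(p-3)$.*

Here $g\geq 2$ because the figure eight knot has no lens space surgery. Taking the trivial surgery in Theorem 1 gives a second consequence, which improves Cengiz's bound of four [C].

**Corollary 3.** *The monodromy of a hyperbolic fibered knot of genus at least two in a lens space has translation distance at most three.*

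Our other result gives the conclusion of the Berge conjecture from the position of a single curve.

**Theorem 4.** *Let $K\subset S^3$ be a hyperbolic knot of genus $g$ with fiber $F$, and suppose that surgery on $K$ yields a lens space $L$ of order $p$. Let $c\subset L$ be a knot in the exterior of the dual knot, meeting $F$ transversely in $n$ points. Suppose that either*

1. *$c$ is a core of a Heegaard solid torus and $n<p-2g+1$, or*
2. *$c$ lies on a Heegaard torus, with winding numbers $2\le a\le b$ in the two solid tori, and $n+p/a<p-2g+1$.*

*Then $K$ is a Berge knot.*

These results fall short of the Berge conjecture, since we do not know how to produce $c$ in general. Case 2 is intended for knots with $p$ close to $2g$, where Baker's theorem does not apply.

Bounding translation distance by counting saddles goes back to Bachman and Schleimer [BS]. Following the leaves around one point of the binding is a technique of open book foliations [IK], and Cengiz [C] combined such counts with thin position. Our addition is the choice of an extreme level of the sweep-out, at which the count becomes strict. Theorem 4 uses the $x$-faces of Hayashi and Motegi [HM], as in [GT] and [Ba].

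In Section 2 we set up the count and prove the reducible and toroidal cases of Theorem 1. Section 3 treats lens spaces. In Section 4 we prove Theorem 4.

## 2. Warm-up cases

Let $X$ be the exterior of $K$, let $K'\subset N$ be the dual knot, and let $\pi:X\to\mathbb R/\mathbb Z$ be the fibration, with fibers $F_\theta$. We arrange that $\pi$ is a $d$-fold covering on each meridian of $K'$. We write $X$ as the quotient of $F\times\mathbb R$ by $(y,\theta)\mapsto(h(y),\theta+1)$. By lifting homotopies to $F\times \mathbb R$, we see that an arc in a fiber is inessential exactly when it is homotopic in $X$ into $\partial X$.

Let $\widehat S\subset N$ be a closed connected oriented surface meeting $K'$ transversely in $t>0$ points, and let $S=\widehat S\cap X$. The components of $\partial S$ are the *vertices*, and each has a sign. All intersections of $\partial F_\theta$ with a given vertex have the same sign. Hence every arc of a transverse intersection $S\cap F_\theta$ joins vertices of opposite signs. Call $\widehat S$ *efficient* if all these arcs are essential in $F_\theta$, for every regular value $\theta$ of $\pi|S$.

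Assume that the critical points of $\pi|S$ are nondegenerate or of birth-death type. Choose a nonempty finite set $\Theta$ containing the critical values, and a small $\eta>0$.

**Definition.** For $\theta\in\Theta$, take a component of $S\cap\pi^{-1}[\theta-\eta,\theta+\eta]$ that meets $\partial S$. Add to it every disk in the interior of $S$ bounded by one of its boundary circles. The result $P$ is a *block*. The arcs of $P\cap\partial S$ are its *corners*. If there are $n(P)$ of them, the *index* of $P$ is
$$i(P)=\tfrac12 n(P)-\chi(P).$$
A disk block is *thin* if it has two corners and is a *square* if it has four.

Around each boundary component of a block the corners alternate in sign. It follows that a thin block has index zero and that every other block satisfies $n(P)\le4\,i(P)$.

**Lemma 5.** $\sum_P i(P)\le t-\chi(\widehat S)$.

*Proof.* The added disks miss $\partial S$, so the blocks are disjoint. Cut $S$ along their frontiers, and define the index of each piece by the same formula. These indices sum to $-\chi(S)=t-\chi(\widehat S)$. A piece that is not a block is either a rectangle between two level arcs, or a surface that misses $\partial S$ and is not a disk. In both cases its index is nonnegative. ∎

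Now assume that $\widehat S$ is efficient. Parameterize a vertex as $x(\theta)$, with $\pi(x(\theta))=\theta$ and $x(\theta+d)=x(\theta)$. For regular $\theta\in\mathbb R$, lift the level arc starting at $x(\theta)$ to $F\times\{\theta\}$. This gives an essential arc $a(\theta)\subset F$, and
$$a(\theta+d)=h^d a(\theta).$$
The isotopy class of $a(\theta)$ can change only as $x(\theta)$ crosses a corner. It does not change at a corner of a thin block, because that block lifts to $F\times\mathbb R$ and provides a homotopy.

Give each corner of a thin block *cost* zero. At any other corner, let $A$ and $B$ be the arcs just before and just after it, and give the corner cost $\max\{1,\operatorname{dist}(A,B)\}$.

**Lemma 6.** *If the total cost of all corners is less than $(k+1)t$, then the conclusion of Theorem 1 holds.*

*Proof.* Choose a vertex $x$ of total cost at most $k$. Then $\operatorname{dist}(a(\theta),h^da(\theta))\le k$ for every regular $\theta$.

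The class of $a(\theta)$ changes at most $k$ times per period. So it is constant, say equal to $\alpha$, on an open interval of length at least $d/k$. Put $m=\lceil d/k\rceil$, and choose a regular $\theta$ such that $\theta,\theta+1,\dots,\theta+m-1$ all lie in this interval. The level arcs starting at the points $x(\theta+j)$ are distinct components of $S\cap F_\theta$. Lifted to $F\times\{\theta\}$, they represent the arcs $h^{-j}\alpha$. Now apply $h^{m-1}$. ∎

To estimate costs, let $Z\subset F_\theta$ be the component of the middle level $S\cap F_\theta$ that meets the corners of a block. It is a graph with a four-valent point at each saddle. An edge from a saddle to $\partial F_\theta$ is a *leg*. An edge joining two different saddles is a *connection*.

**Lemma 7.** *If the arcs $A$ and $B$ at a corner run along no common connection, then $\operatorname{dist}(A,B)\le1$.*

*Proof.* The levels before and after $\theta$ are obtained from $Z$ by opposite smoothings at every saddle. Color the two sides of $Z$ in $F_\theta$ according to the sides of $S$. At each saddle one smoothing turns through the two black quadrants, and the other through the two white ones. Push $A$ and $B$ into their respective quadrants. These displacements extend consistently along legs and loops. So the two arcs can be forced to cross only on a connection used by both. ∎

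*Proof of Theorem 1, Cases 1 and 2.* Let $\widehat S$ be a reducing sphere or incompressible torus meeting $K'$ minimally. Since $X$ is hyperbolic, $t>0$. By minimality $S$ is incompressible and boundary incompressible, so $\widehat S$ is efficient.

Perturb $S$ so that $\pi|S$ is Morse with distinct critical values. There are then no connections, so every corner costs at most one. By Lemma 5 the total cost is at most $4(t-\chi(\widehat S))$. This is less than $4t$ for a sphere and less than $5t$ for a torus. Lemma 6 finishes the proof. ∎

## 3. Theorem 1, Case 3

For a Heegaard torus the count above gives only $4t$. We will choose a torus on which the count is strict.

Sweep out $N$ by Heegaard tori $T_r$, $0<r<1$, and place $K'$ in thin position. Suppose that $F_\theta$ is transverse to $T_r$ and that some arc of intersection is inessential in $F_\theta$. An outermost such arc cuts off a disk of $F_\theta$, whose interior may meet $T_r$ in circles. This disk is *high* or *low* according as its side along $K'$ lies above or below $T_r$.

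We use the standard consequence of thin position (see [G1, §4], and [Ba], [T] for tori): if a level has a high disk and a low disk that are disjoint, then $K'$ is isotopic onto that level. As $X$ is hyperbolic, this does not happen. A high disk and a low disk are always disjoint, whether they lie in one fiber or in two. So no level has both.

**Step 1: Choosing the torus.** Take a minimum of $K'$ such that the next critical point above it is a maximum. We may arrange the fibers near these two points so that there is a low disk at a level $r_1$ just above the minimum, and a high disk at a level $r_2$ just below the maximum. We may also assume that the restrictions of $\pi$ to $T_r\cap X$, for $r_1\le r\le r_2$, form a generic path of functions. Thus each is Morse with distinct critical values, apart from at most one birth-death point or one pair of equal critical values.

Let $r_0$ be the supremum of the $r\in[r_1,r_2]$ for which $T_r$ has a low disk in some fiber. Having a low disk and having a high disk are both open conditions. It follows that $r_1<r_0<r_2$, and that $T_{r_0}$ has neither. So $\widehat S=T_{r_0}$ is efficient.

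**Step 2: An exceptional block.** Choose levels $r_j\nearrow r_0$ with low disks in fibers $F_{\theta_j}$. Passing to a subsequence, assume $\theta_j\to\theta_0$, and include $\theta_0$ in $\Theta$. Identify nearby levels with $\widehat S$ by the product structure. For large $j$ the inessential arc bounding the low disk lies in a block $P_0$. So $P_0$ contains an embedded arc that joins corners of opposite signs and is homotopic in $X$ into $\partial X$.

Suppose $P_0$ were thin, or a square, or an annulus with two corners. In each of these, an embedded arc joining corners of opposite signs is properly homotopic to one of the level arcs in the boundary of the block. Those arcs are essential, a contradiction.

A block whose graph $Z$ has at most one saddle is of one of these three types. Hence the graph $Z$ of $P_0$ has exactly two saddles, and by genericity no other block has a connection. Since $Z$ is connected, $n(P_0)$ is $2$, $4$ or $6$. The three excluded types are the only blocks of index at most one, so $i(P_0)\ge2$.

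**Step 3: The corners of $P_0$ have total cost at most seven.** If $n(P_0)=6$, then $Z$ is a tree with one connection. Starting from any leg, one of $A$ and $B$ turns immediately onto another leg. By Lemma 7 the total cost is six.

Suppose that $n(P_0)\le4$. We first show that each corner costs at most two. It is enough to find an essential arc or curve in $F_{\theta_0}$ disjoint from $Z$. If $S\cap F_{\theta_0}$ has another arc, that arc will do.

Otherwise consider the connected graph $Z\cup\partial F_{\theta_0}$, whose Euler characteristic is $-2-n(P_0)/2\ge-4$. Each frontier circle of a regular neighborhood of this graph lies on one side of $S$, and both sides occur. If all the complementary regions were disks, there would therefore be at least two, giving $\chi(F)\ge-2$. This is impossible when $g\ge2$. So some complementary region contains an essential curve.

This settles the case $n(P_0)=2$. If $n(P_0)=4$, we need one corner of cost one. If some saddle has two adjacent legs, then at either leg one of $A$ and $B$ uses no connection. If not, each saddle has two opposite legs, and there are two connections. Starting from any leg, $A$ and $B$ then take different connections and immediately leave along legs. In both cases Lemma 7 applies.

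**Step 4: The count.** Every block $P\ne P_0$ has total cost at most $4\,i(P)$, while $P_0$ has total cost at most $7<4\,i(P_0)$. By Lemma 5 the total cost is less than $4t$. Lemma 6 applies with $k=3$. ∎

## 4. An argument in the fiber, and Berge knots

We now fix a single fiber and count the faces in it. Let $K$, $F$, $L$ and $p$ be as in Theorem 4, and put
$$e=p-2g+1=p+\chi(F).$$
By [LMP] and [Gr], it is enough to show that $X$ has a Heegaard splitting of genus two.

Suppose that an oriented surface $\widehat S$ meets $K'$ in $t$ points. Label them in order along $K'$. They cut $K'$ into *strings*. Let $G$ be a connected oriented surface with $G\cap\partial X=\partial F$. Then each label occurs $p$ times along $\partial F$.

The arcs of $G\cap\widehat S$ are *edges*, and the pieces into which the edges cut $G$ are *faces*. Circles of intersection are ignored in this definition. An edge with both ends on $\partial F$ joins labels of opposite signs. An *$x$-edge* is an edge with an end labeled $x$. A *Scharlemann disk* of length $m\geq1$ is a disk face whose boundary alternates between $m$ edges and $m$ arcs of $\partial F$, all of which run along the same string.

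**Lemma 8** (compare [HM]). *Suppose that all $p$ of the $x$-edges have both ends on $\partial F$. Then $G$ contains at least $p+\chi(G)$ Scharlemann disks.*

*Proof.* Cutting $G$ along the $x$-edges leaves at least $p+\chi(G)$ disks. Number the labels from $0$ to $t$, with $x$ counted as both $0$ and $t$. Around the boundary of one of these disks, the label increases along each arc of $\partial F$ and decreases across each edge.

If a disk with this property is cut along an interior edge, one of the two parts has the property again. So some face in the disk has it. Around that face each string is no later than the preceding one, so all its strings are equal. ∎

**Lemma 9.** *Let $V\subset L$ be a Heegaard solid torus. Let $E\subset V\cap X$ be a connected submanifold with connected genus two boundary, and suppose that a nonseparating curve on $\partial E$ bounds a disk in $E$. Then, after a modification inside $E$ that preserves the homeomorphism types of $X$, $V$ and $L$, we may assume that $E$ is a handlebody.*

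*Proof.* Cut $E$ along the disk and shrink slightly, obtaining a manifold $E_0$ bounded by a torus. If $E_0$ is a solid torus we are done. Otherwise $\partial E_0$ compresses in $V$ on the outside of $E_0$, and $E_0$ lies in a ball in $V$.

In particular $E_0$ does not carry $H_1(L)\neq0$, so $\partial E_0$ is not parallel to $\partial X$. Therefore $\partial E_0$ also compresses in $X$, again on the outside. Both compressing disks lie in the complement of $E_0$ in $L$, so they have the same slope.

Replace $E_0$ by a solid torus whose meridian meets this slope once. Its union with a neighborhood of either disk is a ball, both before and after the replacement. ∎

The next statement is modeled on Gabai's theorem on surgery in solid tori [G2], where the surface is planar. Its first step is close to results of Baker and Taylor [BT].

**Proposition 10.** *Suppose that $K'$ lies in a Heegaard solid torus $V$. Suppose that $V\cap X$ contains a properly embedded connected oriented surface $G$ with $G\cap\partial X=\partial F$ and $\chi(G)>-p$. Then $X$ has a Heegaard splitting of genus two.*

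*Proof.* Cap off the trivial curves of $G\cap\partial V$, and join adjacent curves of opposite orientations by annuli. This does not lower $\chi(G)$, and the remaining curves are coherently oriented.

Choose a meridian disk $D$ of $V$ meeting $K'$ minimally, with $\partial D$ meeting $\partial G$ minimally. Then all points of $\partial D\cap\partial G$ have the same sign, say negative. Note that $D$ meets $K'$, since $K'$ generates $H_1(L)$.

Suppose there is a negative label $x$. No $x$-edge ends on $\partial V$, so Lemma 8 gives a Scharlemann disk. By the minimality of $D$ and an innermost circle argument, we may take its interior to miss $D$. If its length is one, it reduces $|D\cap K'|$. If it is longer, then a neighborhood of its union with $D$ and its string is a punctured lens space in $V$. Both are impossible.

So every label is positive, and every vertex of $D$ is joined to $\partial D$ by $p$ edges. At an outermost vertex $x$ these edges are all parallel. They lie in a rectangle $R\subset D$. After surgering $G$ along circles in $R$, and keeping the component containing $\partial F$, we may assume that $G\cap R$ consists of just these edges.

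Let $E$ be obtained from $V\cap X$ by removing a neighborhood of $R$. The rest of $X$ is a neighborhood of $\partial X$, an arc, and the solid torus complementary to $V$. It is a compression body of genus two.

Since $\chi(G\cap E)=\chi(G)+p>0$, some component of $G\cap E$ is a disk. Its boundary crosses a meridian of $K'$ on $\partial E$ at least once, always in the same direction, and so it is nonseparating. Lemma 9 finishes the proof. ∎

*Proof of Theorem 4.* In Case 1, apply Proposition 10 to the exterior of $c$. The surface is $F$ with $n$ punctures, and its Euler characteristic is $e-n-p>-p$.

In Case 2, the exterior $M$ of $c$ in $L$ is Seifert fibered over the disk, with exceptional fibers of orders $a$ and $b$. Any essential annulus $A\subset M$ whose boundary consists of fibers is isotopic to the standard one. It extends to a Heegaard torus $T$ containing $c$. Let $V$ and $W$ be the two sides of $T$.

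Choose $A$ to minimize $t=|A\cap K'|$, and then the number of components of $A\cap F$. Since $M$ is irreducible and $A$ is incompressible, a disk exchange shows:

$(*)$ *Every disk in $F$ bounded by a circle of $F\cap T$ contains a point of $c$, possibly on its boundary.*

Suppose first that $t=0$, with $K'\subset V$, say. Let $G$ be the component of $F\cap V$ containing $\partial F$. By $(*)$, at most $n$ components of $F-G$ are disks. So $\chi(G)\ge\chi(F)-n>-p$, and Proposition 10 applies.

Assume from now on that $t\ge2$. Call a Scharlemann disk for $T$ *clean* if it misses $c$. By $(*)$, the interior of a clean disk misses $T$.

**Claim 11.** *A clean Scharlemann disk has length $a$ or $b$.*

Let $\sigma\subset V$ be such a disk, of length $m$. Tube $A$ along the string of $\sigma$ and compress along $\sigma$. The result is an annulus $A'$ meeting $K'$ in $t-2$ points. It cobounds with $A$ a region $Q\subset V$ such that $H_1(Q,A)\cong\mathbb Z/m$.

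By minimality $A'$ is boundary parallel, necessarily on the side not containing $A$. So $(Q,A)$ is homeomorphic to $(V\cap M,A)$, and $m$ is the winding number of $c$ in $V$. This proves the claim.

**Claim 12.** *If $t\ge4$, then all clean Scharlemann disks lie on the same string.*

The argument adapts a familiar one for reducing spheres (see [GL]). Let $\sigma$ be a clean disk of length $m$, and let $\Lambda\subset A$ be the union of its edges and its two vertices. The graph $\Lambda$ does not lie in a disk, since a solid torus contains no punctured lens space. So it separates the two boundary circles of $A$. Let $A_1$ and $A_2$ be the components of $A-\Lambda$ containing these circles, and let $t_i$ be the number of vertices in $A_i$. The other components are bigons.

Let $Y$ be a regular neighborhood in $M$ of the union of $A-A_1$, the disk $\sigma$ and its string. The frontier of $Y$ is an annulus bounded by fibers. It is not boundary parallel through $Y$, because $H_1(Y,Y\cap\partial M)\cong\mathbb Z/m\ne0$. It is not boundary parallel on the other side, which contains an exceptional fiber. So it is essential. It meets $K'$ in $2(t-2-t_1)+2$ points, and this number must be at least $t$. By symmetry,
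$$t_1,\,t_2\le\frac{t-2}{2}.$$

Suppose that $\sigma'$ is a clean disk on another string, with graph $\Lambda'$. As $t\ge4$, the two graphs share at most one vertex. So $\Lambda'$ lies in the closure of a single component of $A-\Lambda$. This component is not a bigon; say it is $A_1$.

Consider the component of $A-\Lambda'$ containing $A_2$. It contains every vertex outside $A_1$, except possibly the shared one. It therefore contains at least $t-t_1-1\ge t/2$ vertices. This contradicts the displayed inequality for $\sigma'$, and proves the claim.

By Lemma 8 there are at least $e$ Scharlemann disks in $F$. If $t\ge4$, no edge belongs to two of them, so at least $e-n$ are clean. But $\partial F$ runs along each string only $p$ times, so by the two claims at most $p/a$ are clean. This contradicts the hypothesis $n+p/a<e$. Hence $t=2$.

Write $n=n_1+n_2$, where $n_1$ points of $c\cap F$ lie on edges and $n_2$ lie on circles of $F\cap T$. By $(*)$, at least $e-n_2$ Scharlemann disks have interiors missing $T$. Of those lying in $V$, at most $n_1$ meet $c$ and at most $p/a$ are clean. The same is true for $W$. Since
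$$e-n_2>n_1+p/a,$$
each of $V$ and $W$ contains one of these disks.

These two disks are nonseparating in $V\cap X$ and $W\cap X$. By Lemma 9 we may assume that both of these manifolds are handlebodies. An arc in a solid torus whose exterior is a handlebody is boundary parallel [Go]. So $X$ is the exterior of a one-bridge knot in a lens space, and has a Heegaard splitting of genus two. ∎
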